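\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Hr}{H^m_{0,\mathrm{rad}}(B)}
\newcommand{\U}{\mathsf U}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\df}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The supercritical Sobolev inequality in higher order spaces]{The supercritical Sobolev inequality in higher order Sobolev spaces: admissible exponents, the threshold for optimizers, and related elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10, 35J30}
\keywords{supercritical Sobolev inequality; variable exponent; optimizer; polyharmonic equation; symmetry breaking}

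\begin{document}

\begin{abstract}
Let $B$ be the unit ball of $\R^n$, $1\le m<n/2$, and $2_m^\star=2n/(n-2m)$. Ng\^o and Nguyen proved that
\[
\sup\Big\{\int_B|u|^{2_m^\star+|x|^\alpha}dx: u\in\Hr,\ \|\nabla^mu\|_{L^2(B)}\le1\Big\}
\]
is finite for $\alpha>0$ and attained for $\alpha\le n-2m$. We characterize all measurable radial functions $f\ge0$ that can replace $|x|^\alpha$ in this inequality. We then show that there is a finite number $\alpha_*>n-2m$ such that the supremum is attained if and only if $\alpha\le\alpha_*$, and we compute $\alpha_*$ up to a factor polynomial in $n$. For the associated polyharmonic Dirichlet problem, radial positive solutions exist beyond $n-2m$ but not for large $\alpha$, while non-radial ones exist for all large $\alpha$. If $n$ is large in terms of $m$, there is a positive solution for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

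Let $B$ be the unit ball of $\R^n$ and let $1\le m<n/2$ be an integer. Sobolev's theorem places $H^m_0(B)$ in the Lebesgue space with exponent $2_m^\star=2n/(n-2m)$, and functions concentrating at a point rule out every larger constant exponent. A radial function can concentrate only at the origin. This leaves room for an exponent that is critical there and supercritical elsewhere, as do \'O, Ruf, and Ubilla \cite{DRU} observed for $m=1$. For every $m$ and every $\alpha>0$, Ng\^o and Nguyen \cite{NN} proved that
\begin{equation}\label{U}
\U_\alpha:=\sup\Big\{\int_B|u|^{2_m^\star+|x|^\alpha}dx: u\in\Hr,\ \|\nabla^mu\|_{L^2(B)}\le1\Big\}<+\infty .
\end{equation}
Let $\Sigma$ be the same supremum with the constant exponent $2_m^\star$. They showed that $\U_\alpha\ge\Sigma$ and that $\U_\alpha\to\Sigma$ as $\alpha\to+\infty$. For $0<\alpha\le n-2m$ they showed that $\U_\alpha>\Sigma$, that $\U_\alpha$ is attained, and that the problem
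\begin{equation}\label{P}
\left\{
\begin{aligned}
(-\Delta)^mu&=u^{2_m^\star+|x|^\alpha-1}&&\text{in }B,\\
u&>0&&\text{in }B,\\
\partial_r^ju&=0&&\text{on }\partial B,\quad j=0,\dots,m-1,
\end{aligned}
\right.
\end{equation}
has a radial weak solution. They left the range $\alpha>n-2m$ open, and raised the questions of non-existence of optimizers, of monotonicity in $\alpha$, and of non-radial solutions.

Related work treats nodal solutions \cite{CLL}, Pohozaev obstructions for a class of variable exponents \cite{CDU}, the $k$-Hessian operator \cite{OU}, and logarithmic terms \cite{OS}. To our knowledge, $0<\alpha\le n-2m$ has remained the best known range for \eqref{U} and \eqref{P}; it is also the range recalled in the recent paper \cite{DLP}.

Throughout, $\nabla^m$ is $\Delta^{m/2}$ for even $m$ and $\nabla\Delta^{(m-1)/2}$ for odd $m$, the space $\Hr$ consists of the radial functions in $H^m_0(B)$, and
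\[
\|u\|=\|\nabla^mu\|_{L^2(B)},\qquad k=\frac{n-2m}2,\qquad p=2_m^\star=\frac nk,\qquad \omega=|\mathbb S^{n-1}|.
\]
For $0<\rho<1$, let $M_\rho$ be the function in the unit ball of $\Hr$ whose value on $\{|x|=\rho\}$ is largest. It is given explicitly in Section \ref{s31}; for $m=1$ it is a multiple of $\max\{|x|,\rho\}^{2-n}-1$. Our first result identifies the exponents for which the inequality holds.

\begin{theorem}\label{T1}
Let $1\le m<n/2$ and let $f:(0,1)\to[0,+\infty)$ be measurable. Then
\begin{equation}\label{mod}
\sup\Big\{\int_B|u|^{p+f(|x|)}dx: u\in\Hr,\ \|u\|\le1\Big\}<+\infty
\end{equation}
if and only if
\begin{equation}\label{test}
\sup_{0<\rho<1}\int_BM_\rho^{\,p+f(|x|)}dx<+\infty .
\end{equation}
If $f$ is bounded on $(0,r_0)$ for every $r_0<1$, both are equivalent to
\begin{equation}\label{dyadic}
\sup_{0<\rho\le1/2}\frac1\rho\int_{\rho/2}^\rho r^{-kf(r)}dr<+\infty .
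\end{equation}
\end{theorem}

The sufficient condition in \cite{NN} is that $f$ be continuous on $[0,1)$, positive on $(0,1)$, and $O(1/|\ln r|)$ near $0$. By \eqref{dyadic}, this rate is necessary when $f$ is non-decreasing. In general $f$ need not even tend to $0$: any $f\le1$ vanishing outside $\bigcup_{j\ge1}[2^{-j},2^{-j}+2^{-j(k+1)}]$ is admissible.

There is a similar criterion for the embedding into $L_{p+f}(B)$, the space of measurable functions with finite norm $\inf\{\lambda>0:\int_B|u/\lambda|^{p+f(|x|)}dx\le1\}$.

\begin{corollary}\label{C2}
Let $1\le m<n/2$ and let $f:(0,1)\to[0,+\infty)$ be measurable. Then $\Hr$ embeds continuously into $L_{p+f}(B)$ if and only if, for some $a>0$,
\[
\sup_{0<\rho\le1}\frac1\rho\int_{\rho/2}^\rho(ar^{-k})^{f(r)}dr<+\infty .
\]
\end{corollary}

We return to $f(r)=r^\alpha$. The next theorem answers the questions of \cite{NN} on optimizers and on monotonicity.

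\begin{theorem}\label{T3}
Let $1\le m<n/2$. There is $\alpha_*=\alpha_*(n,m)\in(n-2m,+\infty)$ such that the function $\alpha\mapsto\U_\alpha$ is continuous, strictly decreasing on $(0,\alpha_*]$, and equal to $\Sigma$ on $[\alpha_*,+\infty)$. Moreover,
\[
\U_\alpha\text{ is attained}\quad\Longleftrightarrow\quad 0<\alpha\le\alpha_* .
\]
\end{theorem}

Thus an optimizer exists at $\alpha_*$ although $\U_{\alpha_*}=\Sigma$. In high dimensions the threshold is far above $n-2m$.

\begin{theorem}\label{T4}
Fix $m\ge1$. As $n\to+\infty$,
\[
\alpha_*(n,m)=\Big(\frac n{2\pi e}\Big)^{\frac n{12m-2}}\,n^{O(1)} .
\]
\end{theorem}

Our last result concerns \eqref{P}. A weak solution is a positive $u\in H^m_0(B)$ that satisfies the equation in the sense of distributions.

\begin{theorem}\label{T5}
Let $1\le m<n/2$.
\begin{enumerate}
\item[(i)] There is $\alpha_1>n-2m$ such that \eqref{P} has a radial weak solution for $0<\alpha\le\alpha_1$. If $n$ is large in terms of $m$, one can take $\alpha_1=n^{n/(7m)}$.
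\item[(ii)] If $\alpha$ is large enough, \eqref{P} has no radial weak solution.
\item[(iii)] There is $C_m$, depending only on $m$, such that \eqref{P} has a bounded non-radial weak solution whenever $\alpha\ge C_m^n$.
\end{enumerate}
In particular, there is $n_0(m)$ such that, for $n\ge n_0(m)$, problem \eqref{P} has a weak solution for every $\alpha>0$.
\end{theorem}

Theorem \ref{T5} does not settle everything. For $n<n_0(m)$ a bounded range of $\alpha$ may remain undecided, and we do not prove that the values of $\alpha$ admitting a radial solution form an interval.

Several ingredients come from earlier work. Lemma \ref{Lrem} is an explicit radial form of the remainder inequalities of Brezis and Lieb \cite{BL85} and of Gazzola and Grunau \cite{GG}; see also \cite{CFW}. We prove it by completing a square, in the spirit of \cite{DJ}. The bubble estimate and the compactness arguments for radial functions follow \cite{BN,DRU,NN}. For part (iii), partial symmetry was used for the supercritical H\'enon equation in \cite{BS}, and cones of functions monotone in an angle were used for second order problems in \cite{BCNW,CM,GlGr}. We combine such a cone with a mountain pass argument as in \cite{BNW} and a penalization as in \cite{dPF}.

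The sections are arranged as follows.

\tableofcontents

\section{Preliminaries}

Here we collect the tools for the proofs. Unless stated otherwise, $c$ and $C$ are positive constants depending on $n$ and $m$.

\subsection{Useful inequalities}

We regard a radial function $u$ as a function of $t=-\ln|x|\in(0,\infty)$, and we always write
\[
v=e^{-kt}u,\qquad g=Lv,\qquad L=\prod_{j=0}^{m-1}(\partial_t+k+2j).
\]
Both $v$ and $g$ are extended by zero to $t<0$. Note that $\int_B|u|^pdx=\omega\int_0^\infty|v|^pdt$. Put
\[
K(t)=\frac{e^{-kt}}{(m-1)!}\Big(\frac{1-e^{-2t}}2\Big)^{m-1}\one_{\{t>0\}},\qquad \kappa(t)=\|K\|_{L^2(0,t)} .
\]

\begin{lemma}\label{Lrep}
The map $u\mapsto g$ is a bijection from $\Hr$ onto $L^2(0,\infty)$, and
\[
\|u\|^2=\omega\|g\|_2^2,\qquad v=K*g,\qquad \|v\|_{H^1}\le C\|u\| .
\]
If $g\ge0$, then $u$ is non-negative and non-decreasing in $t$. If $u\in\Hr$ solves $(-\Delta)^mu=\phi$ weakly, with $\phi\in L^{p/(p-1)}(B)$, then
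\begin{equation}\label{geq}
g(s)=\int_s^\infty K(t-s)e^{-(n-k)t}\phi\,dt\qquad(s>0).
\end{equation}
\end{lemma}

\begin{proof}
Testing on powers of $|x|$ gives
\[
(-\Delta)^mu=|x|^{-k-2m}\prod_{j=0}^{m-1}\big((k+2j)^2-\partial_t^2\big)v .
\]
Hence $\|u\|^2=\omega\|Lv\|_2^2$ for radial $u\in C_0^\infty(B\setminus\{0\})$. These functions are dense in $\Hr$ because $n>2m$. By Plancherel's theorem, $\|Lv\|_2$ is equivalent to $\|v\|_{H^m}$, so $u\mapsto v$ is an isomorphism onto $H^m_0(0,\infty)$.

On $(0,\infty)$, $K$ is a combination of the functions $e^{-(k+2j)t}$, and $K(t)\sim t^{m-1}/(m-1)!$ at $0$. So $K$ is the fundamental solution of $L$, and convolution with $K$ inverts $L:H^m_0(0,\infty)\to L^2(0,\infty)$. Since $e^{kt}K(t)$ is non-decreasing and
\begin{equation}\label{urep}
u=\int_0^te^{k(t-s)}K(t-s)\,e^{ks}g(s)\,ds,
\end{equation}
the monotonicity follows. Finally, the weak equation reads $\int gL\zeta\,dt=\int e^{-(n-k)t}\phi\zeta\,dt$ for $\zeta\in H^m_0(0,\infty)$. Writing $\zeta=K*L\zeta$ gives \eqref{geq}.
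\end{proof}

Since $2k\ge1$ and $\|K\|_1=\prod_j(k+2j)^{-1}$, we have
\begin{equation}\label{Kb}
K(t)\le e^{-kt}(1-e^{-t})^{m-1},\qquad\kappa(t)\le\min\{1,t\}^{m-1/2},\qquad\|K\|_1\le k^{-m}
\end{equation}
for $t>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ubar}
|u|\le\bar u(t)\|u\|,\qquad\text{where }\bar u(t):=\omega^{-1/2}e^{kt}\kappa(t).
\end{equation}
The function $\bar u$ increases from $0$ to $+\infty$. We define $t_0>0$ by $\bar u(t_0)=1$.

Let $\sigma$ be the norm of $g\mapsto K*g$ from $L^2(0,\infty)$ to $L^p(\R)$. By translation invariance, it is also the norm from $L^2(\R)$ to $L^p(\R)$. Then
\begin{equation}\label{sigma}
\Sigma=\omega^{1-p/2}\sigma^p,\qquad\sigma^p\le\|K\|_2^{p-2}\|K\|_1^2\le k^{-2m}.
\end{equation}
We set
\[
\C=\{u\in\Hr:\|u\|=1,\ g\ge0\},\qquad\df(u)=1-\frac1\Sigma\int_B|u|^pdx .
\]

\begin{lemma}\label{Lrem}
If $u\in\C$, then $\df(u)>0$ and
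\[
v(t)^2\le\frac{4\kappa(t)^2e^{2kt}}{\omega\|K\|_2^2}\,\df(u)\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Write $\df=\df(u)$ and multiply $g$ and $v$ by $\omega^{1/2}$, so that $\|g\|_2=1$ and $\int v^p=\sigma^p(1-\df)$. For $s\in\R$ put
\[
\psi(s)=\sigma^{-p}\int_0^\infty K(t-s)v^{p-1}dt,\qquad b=\sigma^{-p}\int_0^\infty e^{-kt}v^{p-1}dt .
\]
By duality, $\|\psi\|_{L^2(\R)}\le\sigma^{1-p}\|v\|_p^{p-1}\le1$. Also $\int g\psi=1-\df$. Hence $\|\psi-g\|_{L^2(\R)}^2\le2\df$.

For $s<0$ we have $g(s)=0$ and $\psi(s)\ge bK(-s)$, because $e^{kt}K(t)$ is non-decreasing. Therefore
\[
\|\psi-g\|_{L^2(0,\infty)}^2+b^2\|K\|_2^2\le2\df .
\]
For $s>0$ we have $\psi(s)\le be^{ks}$. As $\|K\|_2\le1$ and $2k\ge1$, it follows that
\[
\|g\|_{L^2(0,t)}\le\|\psi-g\|_{L^2(0,\infty)}+be^{kt}\le\frac{2e^{kt}\df^{1/2}}{\|K\|_2}.
\]
Now use $v(t)\le\kappa(t)\|g\|_{L^2(0,t)}$ and undo the normalization. Since $v\ne0$, the inequality forces $\df>0$.
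\end{proof}

Whenever the exponent is $p+|x|^\alpha$, we write $f=|x|^\alpha=e^{-\alpha t}$ and
\[
J_\alpha(u)=\int_B|u|^{p+f}dx,\qquad E_\alpha(u)=J_\alpha(u)-\int_B|u|^pdx=\omega\int_0^\infty|v|^p(|u|^f-1)\,dt .
\]

\begin{lemma}\label{Lcont}
If $\alpha_j\to\alpha>0$ and $u_j\rightharpoonup u$ in $\Hr$, then $E_{\alpha_j}(u_j)\to E_\alpha(u)$. Consequently $\U_\alpha$ is continuous in $\alpha$.
\end{lemma}

\begin{proof}
For $u$ in a bounded set and $\alpha\ge\alpha_0>0$, inequality \eqref{ubar} gives $|v|\le C$ and $|u|^f\le C$. Hence
\begin{equation}\label{dom}
|v|^p\big||u|^f-1\big|\le Cf|v|^p\big(kt+\big|\ln|v|\big|\big)\le C(1+t)e^{-\alpha_0t}.
\end{equation}
Weak convergence implies $v_j\to v$ pointwise, so dominated convergence gives the first claim. By weak compactness, $J_{\alpha_j}-J_\alpha=E_{\alpha_j}-E_\alpha\to0$ uniformly on the unit ball, which gives the second.
\end{proof}

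\subsection{Estimates for bubbles}

The following estimate is essentially contained in \cite{NN}. We include a short proof.

\begin{lemma}\label{Lbub}
There are non-negative $u_T\in\Hr$ with $\|u_T\|=1$ such that $u_T\rightharpoonup0$ and $\df(u_T)=O(e^{-2kT})$ as $T\to+\infty$. If $0<\alpha\le2k$ and $0<s_0<s_1$, there is $c>0$ such that, for large $T$,
\[
E_\alpha(su_T)\ge cTe^{-\alpha T}\qquad(s_0\le s\le s_1).
\]
\end{lemma}

\begin{proof}
By \cite{Lieb}, the function $(1+|x|^2)^{-k}$ is optimal for the Sobolev inequality on $\R^n$. That is, $V=(\cosh t)^{-k}$ satisfies $\|V\|_p=\sigma\|LV\|_2$. Let $\chi\ge0$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Take $v_T=c_T\chi V(\cdot-T)$, with $c_T>0$ chosen so that $\|u_T\|=1$. All derivatives of $V$ are $O(e^{-k|t|})$, which gives the first assertions.

Put $w=su_T$. On $[T,T+1]$ we have $v_T\ge c$ and $\ln w\ge kT-C$, so this interval contributes at least $cTe^{-\alpha T}$ to $E_\alpha(w)$. The integrand is negative only where $w<1$, and there $w^p(1-w^f)\le fw^p|\ln w|\le Cfw^2$. Since $\alpha\le2k$, we have $v_T^2\le Ce^{\alpha(t-T)}$. So the negative contribution is at most
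\[
C\int_0^\infty e^{-(\alpha+2m)t}v_T^2\,dt\le Ce^{-\alpha T}.\qedhere
\]
\end{proof}

\subsection{Estimates for the Green function}

In this subsection $C$ depends only on $m$. Put $\delta(x)=1-|x|$. Let $G$ be the Green function of $(-\Delta)^m$ on $B$ with Dirichlet conditions, and let $\G$ be the corresponding operator. After a change of variable, Boggio's formula \cite[Lemma 2.27]{GGS} reads
\begin{equation}\label{Boggio}
G(x,y)=\frac{2^{1-2m}}{\omega\,((m-1)!)^2}\int_0^{(1-|x|^2)(1-|y|^2)}\frac{s^{m-1}\,ds}{(s+|x-y|^2)^{n/2}} .
\end{equation}
In particular $G>0$, and
\begin{equation}\label{Gb}
\omega G(x,y)\le C|x-y|^{2m-n},\qquad\omega G(x,y)\le C\delta(y)^m|x-y|^{m-n}.
\end{equation}
The first bound is immediate, and it implies the second when $|x-y|\le\delta(y)$. Otherwise $\delta(x)\le2|x-y|$, and we use $\omega G\le C\delta(x)^m\delta(y)^m|x-y|^{-n}$.

\begin{lemma}\label{LHardy}
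Let $V\ge0$ be bounded and radial, and put $[V]=\int_0^1(1-r)^{2m-1}V(r)\,dr$. Then
\[
\G(V\delta^m)\le[V]\delta^m,\qquad\int_BVu^2dx\le[V]\|u\|^2\quad\text{for all }u\in H^m_0(B).
\]
\end{lemma}

\begin{proof}
Let $g$ correspond to the radial function $\G(V\delta^m)$. For $t\ge s$ we have $e^{2ks-nt}\le e^{-s}e^{-t}$. So \eqref{geq} and \eqref{Kb} give
\[
e^{ks}g(s)\le\int_s^\infty e^{2ks-nt}\delta^{2m-1}V\,dt\le[V]e^{-s}.
\]
Inserting this into \eqref{urep} and using \eqref{Kb} proves the first inequality. Schur's test with the weight $\delta^m$ now gives $\int Vu\,\G(Vu)\le[V]\int Vu^2$. Since $\int Vu^2\le\|u\|\,(\int Vu\,\G(Vu))^{1/2}$, the second inequality follows.
\end{proof}

Fix an integer $2\le d\le n-1$ and write $x=(x',x'')\in\R^{n-d+1}\times\R^{d-1}$. Let $\K$ be the set of non-negative $w\in L^1(B)$ whose restriction to almost every sphere $\{|x|=r\}$ is a non-increasing function of $|x''|$. This is a closed convex cone.

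\begin{lemma}\label{Lcone}
If $w\in\K$, then $\G w\in\K$. Moreover, for all $x\in B$ and $s>0$,
\begin{equation}\label{Morrey}
\int_{B_s(x)\setminus B_{1/2}(0)}w\,dy\le C^ns^{n-d}\int_Bw\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=r\xi$ and $y=r'\eta$ with $\xi,\eta\in\mathbb S^{n-1}$. For $s>0$ we can write $s+|x-y|^2=A|\varrho\xi-\eta|^2$, where $A>0$ and $\varrho\in[0,1)$ depend only on $s,r,r'$. So \eqref{Boggio} expresses $G$ as a positive superposition of Poisson kernels. It therefore suffices to show that the harmonic extension $h$ of a non-increasing function $\Phi(|\eta''|^2)$ is non-increasing in $|x''|$ on each sphere. By approximation we may take $\Phi$ smooth.

The function $h$ depends only on $|x'|$ and $|x''|$. Hence $z=x_1\partial_nh-x_n\partial_1h$ is harmonic and vanishes where $x_1x_n=0$. On $\partial B$ it equals $2x_1x_n\Phi'$. By the maximum principle, $z\le0$ in $B\cap\{x_1>0,\ x_n>0\}$. In the $(x_1,x_n)$-plane $z$ is the angular derivative of $h$, which proves the first claim.

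For \eqref{Morrey} we argue on each sphere of radius at least $1/2$ and use the layer cake formula. It suffices to show that a ball of radius $2s$ covers at most a fraction $C^ns^{n-d}$ of each tube $\{\eta\in\mathbb S^{n-1}:|\eta''|\le b\}$. If $b\le1/2$, the tube is fibered by the $(n-d)$-dimensional spheres $\{\eta''=\mathrm{const}\}$. They have radius at least $1/2$, and the bound holds on each of them. If $b>1/2$, the tube has area at least $C^{-n}\omega$, while the ball covers an area at most $C^n\min\{s,1\}^{n-1}\omega$.
\end{proof}

\section{The supercritical Sobolev type inequality}

\subsection{The admissible exponents: Proof of Theorem \ref{T1}}\label{s31}

We regard $f$ as a function of $t$ and set
\[
\Phi(a)=\sup_{s\ge0}\int_s^{s+1}(ae^{kt})^fdt,\qquad\Psi(\lambda)=\sup_{\|u\|\le\lambda}\int_B|u|^{p+f}dx,
\]
where $u$ ranges over $\Hr$.

\begin{lemma}\label{Ldy}
$\Psi(\lambda)$ is finite for some $\lambda>0$ if and only if $\Phi(a)$ is finite for some $a>0$.
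\end{lemma}

\begin{proof}
Let $\Phi(a)$ be finite and put $a_j=\max_{[j,j+1]}|v|$. If $\|u\|$ is small, then $\sum_ja_j^2\le C\|v\|_{H^1}^2\le a^2$. Hence
\[
\int_B|u|^{p+f}dx=\omega\int_0^\infty|v|^p|e^{kt}v|^fdt\le\omega\Phi(a)\sum_ja_j^p\le\omega a^p\Phi(a).
\]
Conversely, let $\Psi(\lambda)$ be finite. Take $\chi\in C_0^\infty(-1,2)$ equal to $1$ on $[0,1]$, and $v=a\chi(\cdot-s)$ with $s\ge1$. For small $a$ we have $\|u\|\le\lambda$, so $\omega a^p\int_s^{s+1}(ae^{kt})^fdt\le\Psi(\lambda)$. On $(0,1)$ the integrand is at most $1$ once $a\le e^{-k}$.
\end{proof}

By \eqref{ubar}, the region $t<t_0$ contributes at most $|B|$ to the integrals in \eqref{mod} and \eqref{test}. So we may set $f=0$ there. Under the extra hypothesis of the theorem, $f$ is then bounded, and the finiteness of $\Phi(a)$ and $\Psi(\lambda)$ does not depend on $a$ and $\lambda$. Lemma \ref{Ldy} then shows that \eqref{mod} and \eqref{dyadic} are equivalent.

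It remains to prove that \eqref{test} implies \eqref{mod} for arbitrary $f$. Consider the unit vectors $e_t=K(t-\cdot)/\kappa(t)$ of $L^2(0,\infty)$. If $\|u\|=1$, then $u=\bar u(t)\la\hat g,e_t\ra$, where $\hat g=\omega^{1/2}g$ is a unit vector. The function $M_\rho$ corresponds to $\hat g=e_s$ with $s=-\ln\rho$. Put $P=p+f$ and $d\nu=\omega e^{-nt}\bar u^Pdt$ on $[t_0,\infty)$. Our hypothesis is
\[
A:=\sup_{s>0}\int\la e_s,e_t\ra^{P(t)}d\nu(t)<+\infty .
\]
We must bound $\int\la\hat g,e_t\ra^{P(t)}d\nu(t)$ for unit vectors $\hat g$, and we may assume $\hat g\ge0$.

\smallskip\noindent\textbf{Step 1}. There are $\tau,c>0$ and $\gamma\in\{1/2,1\}$ such that
\begin{equation}\label{metric}
c|s-t|^\gamma\le\|e_s-e_t\|_2\le c^{-1}|s-t|^\gamma\le1\qquad(s,t\ge t_0,\ |s-t|\le\tau).
\end{equation}
For $m=1$ this holds with $\gamma=1/2$, because
\[
1-\la e_s,e_t\ra^2=\frac{1-e^{-2k(t-s)}}{1-e^{-2kt}}\qquad(s<t).
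\]
For $m\ge2$ we have $K\in H^1(\R)$, so $t\mapsto e_t$ has a bounded and uniformly continuous derivative on $[t_0,\infty)$. Moreover,
\[
\|\dot e_t\|_2^2=\frac1{2\kappa(t)^4}\int_0^t\!\!\int_0^t\big(K(a)K'(b)-K(b)K'(a)\big)^2da\,db .
\]
The double integral is positive and non-decreasing in $t$, and $\kappa\le1$. So $\|\dot e_t\|_2\ge c$, and \eqref{metric} holds with $\gamma=1$.

\smallskip\noindent\textbf{Step 2}. Divide $[t_0,\infty)$ into closed intervals $I_l$ of length $\tau$, and put $b_l=\max_{I_l}\la\hat g,e_t\ra$. Then $\sum_lb_l^2\le C\|K*\hat g\|_{H^1}^2\le C$. By \eqref{metric}, $\la e_s,e_t\ra\ge1/2$ for $s,t\in I_l$. If $b_l\le1/2$, it follows that
\[
\la\hat g,e_t\ra^P\le(2b_l)^22^{-P}\le4b_l^2\la e_s,e_t\ra^P\qquad(s,t\in I_l),
\]
so $I_l$ contributes at most $4b_l^2A$. The number of remaining intervals is bounded. It therefore suffices to show that any single interval $I=I_l$ contributes at most $CA$.

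\smallskip\noindent\textbf{Step 3}. Let $y(t)=\|\hat g-e_t\|_2$, and let $\epsilon=y(s)$ be its minimum on $I$. Since $\|e_s-e_t\|_2\le y+\epsilon$, we have
\[
\la\hat g,e_t\ra=1-\frac{y^2}2\le\la e_s,e_t\ra+\frac32\epsilon y\le(1+3\epsilon y)\la e_s,e_t\ra .
\]
Thus the part of $I$ where $P\epsilon y\le1$ contributes at most $e^3A$. The rest of $I$ is the union of the sets
\[
Z_{ij}=\{t\in I:P\epsilon y>1,\ 4^i\le P<4^{i+1},\ 2^j\le2^iy<2^{j+1}\},\qquad i\ge0,\ j\in\mathbb Z .
\]
If $Z_{ij}$ is not empty, then $2^{-j-3}<2^i\epsilon<2^{j+1}$. Hence $j\ge-1$, and each $j$ occurs with at most $2j+4$ values of $i$. On $Z_{ij}$,
\[
\la\hat g,e_t\ra^P\le e^{-Py^2/2}\le e^{-4^j/2}.
\]
Any two points of $Z_{ij}$ satisfy $\|e_t-e_{t'}\|_2\le2^{j+2-i}$. By \eqref{metric}, we can split $Z_{ij}$ into at most $C4^j$ pieces on which $\|e_t-e_{t'}\|_2\le2^{-i}$. On such a piece,
\[
\la e_{t'},e_t\ra^{P(t)}\ge(1-4^{-i}/2)^{4^{i+1}}\ge1/16,
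\]
so its $\nu$-measure is at most $16A$. The sets $Z_{ij}$ together contribute at most
\[
CA\sum_{j\ge-1}(2j+4)4^je^{-4^j/2}\le CA .
\]
This proves Theorem \ref{T1}.

\subsection{The embedding $\Hr\hookrightarrow L_{p+f}(B)$: Proof of Corollary \ref{C2}}

The embedding is continuous exactly when $\Psi(\lambda)\le1$ for some $\lambda>0$. Since $\Psi(\theta\lambda)\le\theta^p\Psi(\lambda)$ for $0<\theta<1$, this happens exactly when $\Psi(\lambda)$ is finite for some $\lambda$. Now apply Lemma \ref{Ldy} and return to the variable $r=e^{-t}$.

\subsection{The threshold for optimizers: Proof of Theorem \ref{T3}}

Replacing $g$ by $|g|$ preserves $\|u\|$ and does not decrease $|u|$. Hence $\U_\alpha=\sup_\C J_\alpha$, and if $\U_\alpha$ is attained, it is attained in $\C$. For $\|u\|=1$ we have
\begin{equation}\label{split}
J_\alpha(u)-\Sigma=E_\alpha(u)-\Sigma\,\df(u).
\end{equation}
Lemmas \ref{Lcont} and \ref{Lbub} show that $\U_\alpha\ge\Sigma$ for all $\alpha$, and that $\U_{2k}>\Sigma$. By continuity,
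\[
\alpha_*:=\sup\{\alpha>0:\U_\alpha>\Sigma\}>2k=n-2m .
\]

\smallskip\noindent\textbf{Step 1: $\alpha_*$ is finite}. Let $u\in\C$ satisfy $J_\alpha(u)\ge\Sigma$. By \eqref{split} and \eqref{ubar},
\[
\Sigma\,\df(u)\le E_\alpha(u)\le\omega\int_0^\infty v^p(\bar u^f-1)_+dt .
\]
We estimate a factor $v^2$ by Lemma \ref{Lrem} and divide by $\df(u)>0$. This gives
\begin{equation}\label{key}
\frac14\|K\|_2^2\,\Sigma\le\int_{t_0}^\infty v^{p-2}\kappa^2e^{2kt}(\bar u^f-1)_+dt .
\end{equation}
For $\alpha>2k$ we have $(\bar u^f-1)_+\le C(1+t)e^{-\alpha t}$, and so
\begin{equation}\label{key2}
c\le\int_{t_0}^\infty v^{p-2}(1+t)e^{-(\alpha-2k)t}dt .
\end{equation}
Since $v\le\omega^{-1/2}$, this is impossible for large $\alpha$.

\smallskip\noindent\textbf{Step 2: monotonicity}. We claim that
\begin{equation}\label{mono}
u\in\C,\quad J_\alpha(u)\ge\Sigma,\quad0<\beta<\alpha\quad\Longrightarrow\quad J_\beta(u)>J_\alpha(u).
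\end{equation}
Indeed, $E_\alpha(u)>0$ by \eqref{split}, so $u>1$ somewhere. As $u$ is non-decreasing in $t$, there is $t_1\ge t_0$ such that $u\le1$ for $t\le t_1$ and $u>1$ for $t>t_1$. Put $\lambda(t)=e^{(\alpha-\beta)t}\ge1$. Bernoulli's inequality and the sign of $u^f-1$ give
\[
u^{e^{-\beta t}}-1=(u^f)^{\lambda(t)}-1\ge\lambda(t)(u^f-1)\ge\lambda(t_1)(u^f-1).
\]
Thus $E_\beta(u)\ge\lambda(t_1)E_\alpha(u)>E_\alpha(u)$, which is \eqref{mono}.

\smallskip\noindent\textbf{Step 3: compactness}. Let $u_j\in\C$, $J_\alpha(u_j)\to\U_\alpha$, and $u_j\rightharpoonup u$. Put $a=\|u\|\le1$. By Lemma \ref{Lcont} and the Brezis--Lieb lemma \cite{BL83},
\[
\U_\alpha=J_\alpha(u)+\lim_j\int_B|u_j-u|^pdx\le J_\alpha(u)+\Sigma(1-a^2)^{p/2}\le\U_\alpha\big(a^p+(1-a^2)^{p/2}\big).
\]
Since $p>2$, there are two cases. Either $a=1$ and $u$ is an optimizer, or $u=0$ and $\U_\alpha=\Sigma$. In particular, $\U_\alpha$ is attained whenever $\U_\alpha>\Sigma$, as in \cite{NN}.

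\smallskip\noindent\textbf{Step 4: conclusion}. By Step 3 and \eqref{mono}, if $\U_\alpha>\Sigma$ and $\beta<\alpha$, then $\U_\beta>\U_\alpha$. So on $(0,\alpha_*)$ the constant $\U_\alpha$ exceeds $\Sigma$, is attained, and is strictly decreasing. By the definition of $\alpha_*$ and continuity, $\U_\alpha=\Sigma$ for $\alpha\ge\alpha_*$. If $\U_\alpha$ were attained for some $\alpha>\alpha_*$, then \eqref{mono} would give $\U_{\alpha_*}>\Sigma$, which is false.

Finally, let $\alpha_j\nearrow\alpha_*$, and let $u_j\in\C$ be optimizers for $\U_{\alpha_j}$. We may assume that $u_j\rightharpoonup u$. By Lemma \ref{Lcont}, $J_{\alpha_*}(u_j)\to\U_{\alpha_*}$. Because $\alpha_*>2k$, we can pass to the limit in \eqref{key2} by dominated convergence, and this shows that $u\ne0$. By Step 3, $u$ is an optimizer for $\U_{\alpha_*}$.

\subsection{The size of the threshold: Proof of Theorem \ref{T4}}

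Here $n$ is large and all constants depend only on $m$. Stirling's formula gives $\omega^{-1}=(n/(2\pi e))^{n/2}n^{O(1)}$. So we must show that
\[
\alpha_*=\omega^{-1/(6m-1)}n^{O(1)}.
\]
On $(0,1/n]$ we have $K(t)\ge ct^{m-1}$. For $0<\tau\le1/n$, let $u^\tau\in\C$ correspond to $g=(\omega\tau)^{-1/2}\one_{(0,\tau)}$. Then
\begin{equation}\label{utau}
u^\tau\ge v^\tau\ge c\,\omega^{-1/2}\tau^{m-1/2}\qquad\text{for }\tau/2<t<\tau .
\end{equation}
Taking $\tau=1/n$ gives $\sigma^p\ge n^{-C}$. Also $\|K\|_2^2\ge n^{-C}$, and \eqref{sigma} gives $\Sigma\le\omega^{-m/k}\le n^C$.

For the lower bound, let $\alpha\ge1$ and $\tau=1/(n\alpha)$. On $(0,\tau)$ we have $p+f\ge p+1-1/n\ge3$. Suppose that $\omega^{-1/2}\tau^{3m-1/2}\ge n^{C_1}$ with $C_1$ large. Then the right side of \eqref{utau} is at least $1$, and
\[
J_\alpha(u^\tau)\ge c\,\omega\tau\big(\omega^{-1/2}\tau^{m-1/2}\big)^3\ge cn^{C_1}>\Sigma .
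\]
Hence $\alpha_*\ge n^{-C}\omega^{-1/(6m-1)}$. In particular $\alpha_*\ge n^2$.

For the upper bound, apply \eqref{key} to an optimizer at $\alpha=\alpha_*$. Using $v^{p-2}\le\omega^{1-p/2}$ and \eqref{sigma}, we obtain
\[
n^{-C}\le\int_0^\infty\kappa^2e^{2kt}(\bar u^f-1)_+dt .
\]
For $t\le n/\alpha$ we use $(\bar u^f-1)_+\le\bar u$ and \eqref{Kb}. This range contributes at most $C\omega^{-1/2}(n/\alpha)^{3m-1/2}$. For $t\ge n/\alpha$ we have $f\ln\bar u\le n^2(1+t)e^{-\alpha t}\le1$. This range contributes at most
\[
2n^2\int_{n/\alpha}^\infty(1+t)e^{-\alpha t/2}dt\le Ce^{-n/2}.
\]
It follows that $\alpha_*\le n^C\omega^{-1/(6m-1)}$.

\section{Higher order elliptic problems: Proof of Theorem \ref{T5}}

Put $q(x)=p-1+|x|^\alpha\in[p-1,p]$ and
\[
I(u)=\frac12\|u\|^2-\int_B\frac{u_+^{q+1}}{q+1}\,dx,\qquad c_\infty=\frac mn\,\Sigma^{-2/(p-2)}.
\]
On a bounded subset of $\Hr$ we have $u_+^q\le C|u|^{p-1}$, so $I$ is of class $C^1$ on $\Hr$. Its non-zero critical points are weak solutions of \eqref{P}, because $G>0$. The proof has three parts.
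\begin{enumerate}
\item[(A)] In the range of (i), a mountain pass level of $I$ lies below $c_\infty$; see Lemmas \ref{LMP}--\ref{Lrad}.
\item[(B)] A Pohozaev identity excludes radial solutions for large $\alpha$; see Lemma \ref{Lnon}.
\item[(C)] A penalized problem has a solution in the cone $\K$, and this solution also solves \eqref{P}; see Lemmas \ref{Lpen}--\ref{Lfin}.
\end{enumerate}
To keep track of the dimension, we assume $\alpha\ge9$ whenever we use the notation
\[
X\lesssim Y\quad\Longleftrightarrow\quad X\le C^n(\ln\alpha)^CY\ \text{ with $C$ depending only on $m$}.
\]
We also put $d\mu=dx/\omega$ and
\[
D=m\,\frac{p+1}{p-1}=m\,\frac{3n-2m}{n+2m}.
\]
Note that $m<D<3m$, $2D<n$, and $D-m=2m/(p-1)$.

\begin{lemma}\label{LMP}
Suppose that $0\ne\varphi\in\Hr$ satisfies $I(\varphi)\le0$ and $\max_{0\le s\le1}I(s\varphi)<c_\infty$. Then \eqref{P} has a radial weak solution.
\end{lemma}

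\begin{proof}
We have $I(u)\ge\frac12\|u\|^2-\U_\alpha\|u\|^p$ for $\|u\|\le1$. The mountain pass theorem without the Palais--Smale condition \cite[Theorem 2.2]{BN} gives $u_j$ with $I(u_j)\to c\in(0,c_\infty)$ and $I'(u_j)\to0$. This sequence is bounded because $q+1\ge p>2$. We may assume that $\|u_j\|^2\to l$ and $u_j\rightharpoonup u$. Then $u$ is a critical point of $I$.

Suppose that $u=0$. By \eqref{dom} and dominated convergence, replacing $q+1$ by $p$ changes $I(u_j)$ and $I'(u_j)u_j$ by $o(1)$. Hence $\int(u_j)_+^p\to l$ and $c=(m/n)l$. So $l>0$, and $l\le\Sigma l^{p/2}$ gives $c\ge c_\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{Llayer}
Let $\alpha\ge9$ and $1\le d\le\min\{6m,n-1\}$. There is a non-zero $\varphi\in C_0^\infty(B)$, supported in $\{\delta<1/\alpha\}$, such that
\[
I(\varphi)\le0,\qquad\|\varphi\|^2/\omega\lesssim\alpha^{2D-d}.
\]
It is radial if $d=1$, and it belongs to $\K$ if $d\ge2$.
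\end{lemma}

\begin{proof}
Let $\varepsilon=1/(\alpha\ln\alpha)$ and $\varphi_0=\chi_1(\delta/\varepsilon)\chi_2(|x''|/\varepsilon)$, where the second factor is omitted if $d=1$. Here $0\le\chi_1\in C_0^\infty(0,1)$ equals $1$ on $[1/3,2/3]$, and $\chi_2$ is smooth, non-increasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Since $|\mathbb S^{n-d}|/\omega=n^{O(1)}$, we have
\[
\|\varphi_0\|^2/\omega\le C^n\varepsilon^{d-2m},\qquad\mu\{\varphi_0=1\}\ge C^{-n}\varepsilon^d,
\]
with $C=C(m)$. On the support of $\varphi_0$ we have $q\ge p-1/\ln\alpha$. Hence $I(s\varphi_0)\le0$ if $s^{p-1-1/\ln\alpha}=C_1^n\varepsilon^{-2m}$ with $C_1=C_1(m)$ large. Since $\alpha^{1/\ln\alpha}=e$, this $s$ satisfies $s\lesssim\alpha^{D-m}$. Take $\varphi=s\varphi_0$.
\end{proof}

\begin{lemma}\label{Lrad}
Part \textup{(i)} of Theorem \ref{T5} holds.
\end{lemma}

\begin{proof}
Since $1+f/p\le e^{f/p}$, every non-negative $w\in\Hr$ satisfies
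\[
I(w)\le\frac12\|w\|^2-\frac1p\int_Bw^pdx-\frac epE_\alpha(e^{-1/p}w).
\]
The function $s^2/2-\Sigma s^p/p$ has maximum $c_\infty$ on $(0,\infty)$. Choose $s_1$ at which it is negative, and $0<s_0<s_1$ with $s_0^2/2<c_\infty$. For $\alpha\le2k$ and $s\in[s_0,s_1]$, Lemma \ref{Lbub} gives
\[
I(su_T)\le\frac{s^2}2-\frac{\Sigma s^p}p+Ce^{-2kT}-cTe^{-\alpha T}.
\]
For large $T$ it follows that $I(s_1u_T)<0$ and $\max_{0\le s\le s_1}I(su_T)<c_\infty$. The strict inequalities obtained for $\alpha=2k$ persist, with the same $T$, for slightly larger $\alpha$. Lemma \ref{LMP} gives the first assertion.

Now let $n$ be large and $2k\le\alpha\le n^{n/(7m)}$. Take $\varphi$ from Lemma \ref{Llayer} with $d=1$. Then, with $C=C(m)$,
\[
\max_{0\le s\le1}I(s\varphi)\le\frac12\|\varphi\|^2\le\omega\,C^nn^{6n/7}.
\]
On the other hand, \eqref{sigma} gives $c_\infty=(m/n)\,\omega\,(\sigma^p)^{-k/m}\ge(m/n)\,\omega\,k^{2k}\ge\omega\,C^{-n}n^n$. So Lemma \ref{LMP} applies again.
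\end{proof}

\begin{lemma}\label{Lnon}
Part \textup{(ii)} of Theorem \ref{T5} holds.
\end{lemma}

\begin{proof}
Let $\alpha\ge1$ and let $u$ be a radial weak solution. Put $N=v^{p-1}u^f\in L^2(0,\infty)$. By \eqref{geq},
\[
g(s)=\int_s^\infty K(t-s)N(t)\,dt .
\]
Thus $g>0$, $g\in H^1(0,\infty)$, and $u$ is non-decreasing in $t$. The constants below do not depend on $u$ or $\alpha$.

We first bound $v$. Suppose that $t\ge1$ and $v(t)\ge1$. By monotonicity, $N\ge(e^{-k}v(t))^{p-1}$ on $[t,t+1]$. Hence
\[
v(t)\ge\int_0^1\!\!\int_0^1K(a)K(a+b)N(t+b)\,db\,da\ge c\,v(t)^{p-1}.
\]
So $v\le C$ on $[1,\infty)$, and by monotonicity also on $[0,1]$. It follows in turn that $u^f\le C$, $N\le C$, $g\le C$, and $v\le Ct$. Therefore $u\le1$ on $(0,t_2)$ for some $t_2=t_2(n,m)>0$. Moreover, $K(t-s)\le e^{ks}K(t)$ gives $g(s)\le g(0)e^{ks}$, and so
\begin{equation}\label{vg}
v(t)\le g(0)e^{kt}.
\end{equation}

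Next, $v'=g(0)K+K*g'$, where $g'$ is the derivative on $(0,\infty)$. Consequently
\[
\int_0^\infty Nv'dt=g(0)^2+\int_0^\infty gg'dt=\frac12g(0)^2 .
\]
The function $F=v^pu^f/(p+f)$ vanishes at $0$ and at $+\infty$, and
\[
F'=Nv'+fF\Big(k+\frac\alpha{p+f}-\alpha\ln u\Big).
\]
Integrating, and using $F\le Cv^2$ and \eqref{vg}, we obtain
\[
\frac12g(0)^2\le\alpha\int_{t_2}^\infty fF\,(\ln u)_+dt\le C\alpha\,g(0)^2\int_{t_2}^\infty(1+t)e^{-(\alpha-2k)t}dt .
\]
Since $g(0)>0$, this is impossible for large $\alpha$.
\end{proof}

We turn to part (iii). From now on $\alpha\ge9$, and $c$ and $C$ depend only on $m$. Fix an integer $d$ and a number $a$ with
\begin{equation}\label{da}
D<d<2D,\qquad\frac{p-1}{p+1}<a<\min\Big\{\frac{2m}d,\frac p{p+1}\Big\}.
\end{equation}
This is possible because $D>1$ and $(p-1)/(p+1)=m/D$. Note that $2\le d\le\min\{6m,n-1\}$. For $n\ge20m$ we take $d=4m$ and $a=2/5$. Then all the gaps in \eqref{da} are bounded below by a positive constant depending only on $m$.

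Let $\varphi\in\K$ be given by Lemma \ref{Llayer}, and put
\[
\Lambda=\{\delta<1/\alpha\},\qquad W=1+\frac{\delta^{-2m}}{4\ln\alpha}\,\one_{B\setminus\Lambda}.
\]
In the notation of Lemma \ref{LHardy},
\begin{equation}\label{Wsmall}
[W]=\frac1{2m}+\frac14\le\frac34,\qquad[\one_\Lambda]\le\alpha^{-2m}.
\end{equation}
For a parameter $A\ge\max\{1,\|\varphi\|_\infty\}^{p/2}$, define $h(x,s)=0$ if $s\le0$, and otherwise
\[
h(x,s)=\begin{cases}\min\{s^{q(x)},As^{p/2}\}&\text{if }x\in\Lambda,\\ \min\{s^{q(x)},W(x)s\}&\text{if }x\notin\Lambda.\end{cases}
\]
All estimates written with $\lesssim$ below are independent of $A$.

\begin{lemma}\label{Lpen}
There is a bounded positive $u\in H^m_0(B)\cap\K$ with $u=\G(h(\cdot,u))$ and
\[
\mathcal E:=\|u\|^2/\omega=\int_Bu\,h(x,u)\,d\mu\lesssim\alpha^{2D-d}.
\]
\end{lemma}

\begin{proof}
Let $H(x,s)=\int_0^sh(x,s')\,ds'$ and $I_A(u)=\frac12\|u\|^2-\int_BH(x,u)\,dx$ on $H^m_0(B)$. Put $\ell=p/2+1\in(2,p)$. The gradient of $I_A$ is $u-\mathcal Tu$, where $\mathcal Tu=\G(h(\cdot,u))$. Since $\ell$ is subcritical, $\mathcal T$ is compact and locally Lipschitz. The function $h$ is radial in $x$ and non-decreasing in $s$, so $\mathcal T$ maps $\K\cap H^m_0(B)$ into itself by Lemma \ref{Lcone}.

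In $\Lambda$ the ratio $h/s^{p/2}$ is non-decreasing in $s$, so $H\le sh/\ell$. Outside $\Lambda$ the ratio $h/s$ is non-decreasing, so $H\le sh/2\le Ws^2/2$. By \eqref{Wsmall} and Lemma \ref{LHardy}, we get $I_A(u)\ge\|u\|^2/8-C(A,n)\|u\|^\ell$ and
\begin{equation}\label{AR}
I_A(u)-\frac1\ell I_A'(u)u\ge\Big(\frac12-\frac1\ell\Big)\Big(\|u\|^2-\int_BWu^2dx\Big)\ge\frac m{8n}\|u\|^2 .
\end{equation}
In particular, $I_A$ satisfies the Palais--Smale condition. By the choice of $A$, we have $I_A(\varphi)=I(\varphi)\le0$. So the mountain pass level $c_A$ over paths from $0$ to $\varphi$ in $\K\cap H^m_0(B)$ satisfies $0<c_A\le\|\varphi\|^2/2$.

Suppose that $\K$ contains no critical point at level $c_A$. Then, for some $0<\eta<c_A$, we have $\|u-\mathcal Tu\|\ge\eta$ whenever $u\in\K$ and $|I_A(u)-c_A|\le\eta$. Let $\chi$ be a Lipschitz cut-off with values in $[0,1]$, supported in $[c_A-\eta,c_A+\eta]$ and equal to $1$ near $c_A$. Consider the flow
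\[
\dot u=\chi(I_A(u))\,\frac{\mathcal Tu-u}{1+\|\mathcal Tu-u\|}.
\]
Its Euler steps are convex combinations of $u$ and $\mathcal Tu$, so it preserves the closed convex cone $\K\cap H^m_0(B)$. It fixes $0$ and $\varphi$, and in finite time it pushes an almost optimal path below $c_A$. This is a contradiction.

So there is a critical point $u\in\K$ at level $c_A$, and \eqref{AR} gives the bound on $\mathcal E$. It is positive because $G>0$. It is bounded by the usual subcritical bootstrap based on the first bound in \eqref{Gb}.
\end{proof}

\begin{lemma}\label{Lpoint}
With $\delta_\alpha=\max\{\delta,1/\alpha\}$, this solution satisfies $u\lesssim\alpha^{D-d}\delta_\alpha^{m-d}$ in $B$.
\end{lemma}

\begin{proof}
Write $h=h(\cdot,u)$ and $h_1=h\one_{\Lambda\cap\{u>1\}}$. The functions $\delta^mh$ and $uh_1$ belong to $\K$, and
\[
h\le Wu+h_1,\qquad h_1\le u^p .
\]
Put $Y=\alpha^{D-m}$, so that $Y^{p-1}=\alpha^{2m}$ and $Y^{p+1}=\alpha^{2D}$.

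We begin with an integral bound. Separating the cases $u\ge Y$ and $u<Y$ gives $h_1\le uh/Y+Y^{p-2}u^2\one_\Lambda$. By \eqref{Wsmall} and Lemma \ref{LHardy}, we get $\int h_1d\mu\le2\mathcal E/Y$ and
\[
\int_B\delta^mWu\,d\mu=\int_Bh\,\G(W\delta^m)\,d\mu\le\frac34\int_B\delta^mh\,d\mu .
\]
Therefore
\begin{equation}\label{moment}
\int_B\delta^mh\,d\mu\le4\int_B\delta^mh_1d\mu\le8\alpha^{-m}\mathcal E/Y\lesssim\alpha^{D-d}.
\end{equation}

Let $b(x)=\alpha^{D-d}\delta_\alpha(x)^{m-d}$ and $Q=\sup_Bu/b<\infty$. Then $u\le QY$. Fix $x\in B$ and put $R=\gamma\delta_\alpha(x)$, where $\gamma=\gamma(m)\le1/4$ is chosen below. On $B_R(x)$ we have $\delta_\alpha\ge\delta_\alpha(x)/2$. We bound $u(x)=\int G(x,y)h(y)\,dy$ by three terms.

\smallskip\noindent\textbf{The term $h$ outside $B_R(x)$}. We use the second bound in \eqref{Gb}. On $\{|y|\ge1/2\}$, apply \eqref{Morrey} to $\delta^mh$ on dyadic annuli around $x$. Since $d>m$, \eqref{moment} gives a contribution $\lesssim R^{m-d}\alpha^{D-d}$. If $|y|<1/2$ and $|x-y|\ge R$, then $|x-y|\ge\gamma/4$, so this part contributes $\lesssim\alpha^{D-d}$. The total is $\lesssim b(x)$.

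\smallskip\noindent\textbf{The term $Wu$ in $B_R(x)$}. We have $W\le2\delta_\alpha^{-2m}$ and $\int_{B_R(x)}|x-y|^{2m-n}d\mu\le R^{2m}$. By \eqref{Gb}, this term is at most $C\gamma^{2m}Qb(x)$. We choose $\gamma$ so that $C\gamma^{2m}\le1/2$.

\smallskip\noindent\textbf{The term $h_1$ in $B_R(x)$}. It vanishes unless $\delta_\alpha(x)\le2/\alpha$, and in that case $R\le1/\alpha$ and $Y\le Cb(x)$. Put $\beta=p-a(p+1)$. By \eqref{da}, $0<\beta\le1-c$. From $h_1\le u^p$ we get $h_1\le(QY)^\beta(uh_1)^a$. H\"older's inequality and \eqref{Morrey} then give
\[
\int_{B_s(x)}h_1d\mu\lesssim(QY)^\beta\mathcal E^as^{n-ad}\qquad(s>0).
\]
Use the first bound in \eqref{Gb} and sum over dyadic $s\le R$. Since $2m-ad\ge c$, this term is
\[
\lesssim(QY)^\beta\alpha^{a(2D-d)}\alpha^{ad-2m}=Q^\beta Y\lesssim Q^\beta b(x).
\]

Adding the three terms and taking the supremum over $x$, we obtain $Q\lesssim1+Q^\beta$. Since $\beta\le1-c$, it follows that $Q\lesssim1$.
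\end{proof}

\begin{lemma}\label{Lfin}
If $\alpha\ge C_m^n$ with $C_m$ large, and $A$ is large, then $u$ is a non-radial solution of \eqref{P}.
\end{lemma}

\begin{proof}
Lemma \ref{Lpoint} bounds $\|u\|_\infty$ independently of $A$. So we may choose $A$ with $\|u\|_\infty^{p/2}\le A$, and then $h(x,u)=u^q$ in $\Lambda$.

Let $x\notin\Lambda$. We need $u^{q-1}\le W$ at $x$, which is clear if $u(x)\le1$. Suppose that $u(x)>1$. Lemma \ref{Lpoint} gives $\delta^{d-m}\lesssim\alpha^{D-d}$, so $\delta\lesssim\alpha^{-c}$. Since $\alpha\delta\ge1$, it also gives
\[
u\lesssim(\alpha\delta)^{D-d}\delta^{m-D}\le\delta^{-2m/(p-1)} .
\]
Outside $\Lambda$ we have $|x|^\alpha\le1/e$, so $q-1\le p-3/2$. Consequently
\[
\delta^{2m}u^{q-1}\le\delta^{2m}u^{p-3/2}\lesssim\delta^{m/(p-1)}\lesssim\alpha^{-c}.
\]
For $\alpha\ge C_m^n$ with $C_m$ large, the left side is therefore at most $1/(4\ln\alpha)$. Thus $h(x,u)=u^q$ throughout $B$, and $u$ solves \eqref{P}.

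Enlarging $C_m$ if necessary, Lemma \ref{Lpoint} gives $u\le1$ on $B_{1/2}(0)$. If $u$ were radial, it would be non-increasing in $|x|$ by Lemma \ref{Lrep}, and so $u\le1$ in $B$. Lemma \ref{LHardy} with $V=1$ would then give
\[
\|u\|^2=\int_Bu^{q+1}dx\le\int_Bu^2dx\le\frac1{2m}\|u\|^2,
\]
which is impossible.
\end{proof}

Lemma \ref{Lfin} proves part (iii). Finally, $C_m^n\le n^{n/(7m)}$ as soon as $n\ge C_m^{7m}$. Hence, for $n$ large in terms of $m$, parts (i) and (iii) together cover every $\alpha>0$. This completes the proof of Theorem \ref{T5}.

\end{document}
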